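\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Rectangle conditions and Goeritz groups]{Rectangle conditions and finiteness of Goeritz groups: an exact criterion and a polynomial bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koda and Takao, extending work of Lustig and Moriah, showed that a Heegaard splitting has only finitely many diagrams satisfying the double rectangle condition, and that one such diagram forces the Goeritz group to be finite.
We strengthen both results.
Assuming only the rectangle condition, we show that the Goeritz group has no pseudo-Anosov element, and we give a necessary and sufficient condition for it to be finite.
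In each genus, we also bound the number and the size of the diagrams satisfying the double rectangle condition by a polynomial in the size of any one Heegaard diagram.
Already in genus two, their number can be arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

A {\it Heegaard splitting} $(\Sigma,H,H^\ast)$ presents a closed, orientable $3$-manifold $M$ as the union of two handlebodies $H$ and $H^\ast$ that meet along their common boundary $\Sigma$.
We assume throughout that $\Sigma$ has genus $g\geq 2$.
A {\it disk system} of a handlebody consists of disjoint, pairwise non-parallel, essential disks that cut it into balls.
It is {\it minimal} if it has $g$ disks, and {\it maximal} if it has $3g-3$.
A pair of disk systems, one in each handlebody, draws a {\it diagram} on $\Sigma$, and we speak of a {\it Heegaard diagram} when both are minimal.

Two conditions on a diagram are our subject.
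The rectangle condition of Casson--Gordon implies that the splitting is strongly irreducible.
The more restrictive double rectangle condition of Lustig--Moriah \cite{LM} yields finiteness results.
Both were first formulated for maximal disk systems, and Koda--Takao \cite{KT} extended them to arbitrary ones.
We use the two terms in this extended sense.

\subsection{Finiteness of Goeritz groups}

The {\it Goeritz group} of the splitting consists of the orientation-preserving mapping classes of $\Sigma$ that extend over both handlebodies.
It is infinite when the Hempel distance \cite{Hempel} is at most one \cite{JR}, and finite when the distance is at least four \cite{Johnson10}.
Zou \cite{Zou} has announced that it is finite at distance three.
Both behaviors occur at distance two \cite{IK,Johnson11}, and Koda--Takao point out that what separates them is not understood.
They prove that the double rectangle condition is sufficient for finiteness \cite[Corollary~3]{KT}.

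We determine exactly when the group is finite under the rectangle condition alone.
The only obstruction is what we call an alternating cycle.
This is a cyclic sequence of subsurfaces of $\Sigma$, each parallel to the next through $H$ and $H^\ast$ in turn, which either consists of annuli or has pseudo-Anosov monodromy.
Its models are a torus or Klein bottle that crosses $\Sigma$, and a pair of pages of an open book.

\begin{theorem}\label{exact}
Suppose that a Heegaard splitting has a diagram satisfying the rectangle condition.
Then its Goeritz group contains no pseudo-Anosov element, and the group is finite if and only if the splitting has no alternating cycle.
\end{theorem}
\noindent
The definitions are in Section~\ref{definitions}, and the proof is in Subsections~\ref{proof_bundles} and~\ref{proof_exact}.
Section~\ref{examples} shows that both kinds of cycles occur under the rectangle condition.

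Twisting along a torus and rotating an open book are familiar sources of Goeritz elements \cite{Johnson11,JR,Zou}.
The content of Theorem~\ref{exact} is that an infinite group must contain an element of one of these types, in the wider sense of alternating cycles.
The closest earlier result is that of Johnson--Rubinstein \cite{JR}, who describe the reducible elements for strongly irreducible splittings of hyperbolic manifolds and leave the pseudo-Anosov ones open.
Strong irreducibility would not suffice in Theorem~\ref{exact}, because Long \cite{Long} found strongly irreducible splittings with pseudo-Anosov elements (see \cite{Johnson10}).
It follows that no diagram of these splittings satisfies the rectangle condition; compare Kwon--Kang--Lee \cite{KKL}.

The criterion is especially simple in genus two.

\begin{corollary}\label{genus_two}
Suppose that a genus two Heegaard splitting of a hyperbolic $3$-manifold has a diagram satisfying the rectangle condition.
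Then its Goeritz group is infinite if and only if the splitting is induced by an open book whose page is a one-holed torus.
\end{corollary}
\begin{proof}
The monodromy of such an open book is pseudo-Anosov, since a graph manifold has no hyperbolic Dehn filling.
Two pages then form an alternating cycle.

Conversely, an alternating cycle in genus two has exactly two members $Y_1$ and $Y_2$.
If they are annuli, then some closed curve on $\Sigma$ crosses $Y_1\cup Y_2$ exactly once.
So $M$ contains a non-separating torus or Klein bottle, contrary to hyperbolicity.
Hence they are one-holed tori, separated by an annulus with core $c$.
Let $V$ be the closure of the complement in $H$ of the product between them.
Its boundary is a torus, and $H_1(H)\cong{\mathbb Z}^2\oplus H_1(V)/\langle c\rangle$, so $c$ generates the infinite group $H_1(V)$.
By van Kampen's theorem, $\pi_1(V)$ embeds in the free group $\pi_1(H)$.
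Thus $V$ is a solid torus with longitude $c$.
The same holds in $H^\ast$, so $c$ is the binding of the required open book.
\end{proof}

\subsection{The number of disk systems}

The key theorem of Koda--Takao \cite[Theorem~2]{KT}, due to Lustig--Moriah \cite{LM} for maximal systems, says that only finitely many pairs of disk systems of a given splitting satisfy the double rectangle condition.
By a different argument we obtain a polynomial bound.

\begin{theorem}\label{polynomial}
For each $g\geq 2$ there is a constant $C$ with the following property.
If a Heegaard splitting of genus $g$ has a Heegaard diagram with $n$ crossings, then at most $n^C$ pairs of isotopy classes of disk systems satisfy the double rectangle condition, and each of their diagrams has at most $n^C$ crossings.
\end{theorem}
\noindent
Nothing is assumed about the given Heegaard diagram.
The proof is in Subsection~\ref{proof_polynomial}.
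Some dependence on $n$ is unavoidable: Section~\ref{examples} gives genus two splittings for which the number of pairs tends to infinity and is at least a constant multiple of $(\log n)^2$.
We do not determine the true growth rate between these two bounds.

The double rectangle condition has two halves, which are interchanged with the handlebodies.
Our proofs also show that only one of them needs to be checked.

\begin{corollary}\label{one_sided}
If a diagram of a Heegaard splitting satisfies either half of the double rectangle condition, then the Goeritz group is finite.
\end{corollary}

\section{Definitions}\label{definitions}

In this section, we recall the two conditions, extract from them the properties that we use, and define alternating cycles.

We write $G$ for the Goeritz group and $i(\cdot,\cdot)$ for the geometric intersection number.
Families of curves are in minimal position unless we say otherwise.
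A {\it meridian} of a handlebody is the boundary of an essential disk, and $\partial\D$ is the union of the boundaries of the disks of a system $\D$.
A subsurface of $\Sigma$ is {\it essential} if all its boundary curves are.

\subsection{Criteria for diagrams}

Let $\D$ and $\D^\ast$ be disk systems of $H$ and $H^\ast$.
Cutting $\Sigma$ along $\partial\D$ gives planar surfaces, the {\it pieces} of $\D$.
Each has between $3$ and $2g$ boundary circles, which we call {\it cuffs}.
Given a curve of $\partial\D$, take a separate copy of the piece on each of its two sides, and glue the copies along that curve.
The result is a {\it double piece}, and the copies are its {\it halves}.

A {\it rectangle} is a quadrilateral face of the diagram.
It lies in a piece of $\D$, where it {\it joins} the cuffs containing two of its opposite sides.
In the same way it joins two cuffs of a piece of $\D^\ast$.
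A {\it double rectangle} consists of a rectangle in each half of a double piece, the two sharing a side on the glued curve.
We consider those that join a cuff in one half to a cuff in the other.
They too join two cuffs of a piece of $\D^\ast$.

Let $x$ and $y$ be distinct cuffs of a piece or a double piece of $\D$.
For each piece of $\D^\ast$, form a graph on its cuffs, in which two cuffs are adjacent if they are joined by a rectangle or double rectangle that also joins $x$ to $y$.
We call the pair $\{x,y\}$ {\it full} if all these graphs are $2$-connected, that is, connected after the deletion of any vertex.
In this language the conditions of \cite{KT} read as follows.

\begin{definition}
The pair $(\D,\D^\ast)$ satisfies the {\it rectangle condition} if the full pairs form a $2$-connected graph on the cuffs of each piece of $\D$.
It satisfies the {\it first half} of the double rectangle condition if, on the cuffs of each double piece of $\D$, they form a graph that is connected after the deletion of any one cuff from each half.
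The {\it second half} is obtained by exchanging $\D$ and $\D^\ast$, and the {\it double rectangle condition} requires both.
\end{definition}

A {\it cut} of $\D$ is a pair of disjoint, non-empty sets of cuffs of one piece, which together omit at most one of its cuffs.
A {\it double cut} is a pair of disjoint, non-empty sets of cuffs of a double piece, which together omit exactly one cuff in each half.
An arc, rectangle or double rectangle {\it spans} such a pair if it joins a cuff in one set to a cuff in the other.
Our proofs use only the following two properties, the first of which is symmetric in $\D$ and $\D^\ast$.
\begin{itemize}
\item[(R)] For any cut of $\D$ and any cut of $\D^\ast$, some rectangle spans both.
\item[(DR)] For any double cut of $\D$ and any cut of $\D^\ast$, some rectangle or double rectangle spans both.
\end{itemize}
The next lemma is implicit in the proofs of \cite{KT}.

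\begin{lemma}\label{implications}
The rectangle condition implies {\rm (R)}.
The first half of the double rectangle condition implies {\rm (DR)}, and {\rm (DR)} implies {\rm (R)}.
\end{lemma}
\begin{proof}
For the first two assertions, connectivity gives a full pair across the cut or double cut of $\D$.
Its fullness then gives a rectangle or double rectangle across the cut of $\D^\ast$.

For the last, let $(I,I')$ be a cut of a piece $P$.
After shrinking it, we may assume that it omits one cuff.
Attach the neighboring piece along a cuff $x\in I$, and replace $x$ by all but one of the new cuffs.
This gives a double cut, and anything that spans it contains a rectangle in $P$ spanning $(I,I')$.
\end{proof}

\subsection{Alternating cycles}

Let $Y$ and $Y'$ be disjoint subsurfaces of $\Sigma$.
A {\it product} from $Y$ to $Y'$ in $H$ is an embedded copy of $Y\times[0,1]$ in $H$ that meets $\Sigma$ exactly in $Y\times\{0\}=Y$ and $Y\times\{1\}=Y'$.
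It induces an orientation-reversing homeomorphism $Y\to Y'$.

\begin{definition}
Let $Y_1,\ldots,Y_{2r}$, with $r\geq1$ and indices modulo $2r$, be disjoint, pairwise non-isotopic, connected, essential subsurfaces of $\Sigma$.
Suppose given a product from $Y_j$ to $Y_{j+1}$, in $H$ for odd $j$ and in $H^\ast$ for even $j$.
The composite $Y_1\to Y_1$ of the induced maps is the {\it monodromy}.
These data form an {\it alternating cycle} if the $Y_j$ are annuli or the monodromy is isotopic to a pseudo-Anosov map.
\end{definition}

\section{Examples}\label{examples}

In this section, we show that neither the exceptions in Theorem~\ref{exact} nor the dependence on $n$ in Theorem~\ref{polynomial} can be removed.
As in \cite{KT,LM}, we produce rectangles by Dehn twisting.

Let $\alpha$ and $\alpha'$ be the boundaries of disk systems of two handlebodies bounded by $\Sigma$, and let $\tau_\gamma$ be the Dehn twist along a curve $\gamma$.
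Draw $\tau_\gamma^l(\alpha')$ by letting $\alpha'$ spiral $l$ times in a thin annulus about $\gamma$, where it forms a grid with $\alpha$.
Choose a subarc of $\gamma$ crossing a piece or double piece of $\alpha$, and one crossing a piece of $\alpha'$.
Up to a bounded error, the grid contains $l$ rectangles or double rectangles that join the same cuffs as these subarcs.
The same is true with $\alpha$ and $\alpha'$ exchanged.
By \cite[Proposition~3.4]{FM}, removing the bigons from the picture deletes at most $2i(\alpha,\alpha')$ crossings, and faces not incident to these are unaffected.
So all these types of rectangles survive once $l$ exceeds a universal constant times $1+i(\alpha,\alpha')$.

We first construct alternating cycles.
Let $F$ be a compact, orientable surface of positive genus with connected boundary.
Put $H=F\times[0,1]$ and $c=\partial F\times\{1/2\}$.
Arcs cutting $F$ into one disk give a minimal disk system $\D$ of $H$.
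The arcs of $c$ join the cuffs of its piece in a single cycle, which is a $2$-connected graph.
Let $\psi$ be a homeomorphism of $\Sigma$ supported in $F\times\{1\}$, and define $H^\ast$ by the curves $\tau_c^l\psi(\partial\D)$.
For large $l$ the diagram satisfies the rectangle condition.
The splitting is induced by an open book with page $F$.
If $\psi$ is the identity, then any non-separating curve in $F$ gives an alternating cycle of annuli.
If $\psi$ is pseudo-Anosov on $F$, then two pages form an alternating cycle, and $M$ is hyperbolic for large $l$ by Thurston's hyperbolization and Dehn surgery theorems.

We next construct many pairs satisfying the double rectangle condition.
Let $F$ be the one-holed torus, and fix $N\geq1$.
The arcs in the directions $(1,0)$, $(0,1)$, $(1,1)$ form an ideal triangulation $\Delta$.
A closed curve in the direction $(x,y)$ meets them in $a_1=|y|$, $a_2=|x|$ and $a_3=|x-y|$ points.
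Put $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
By induction on $j$,
\[
a_2>a_1>a_3\ \text{ for }A^j(1,0),\ j\geq2,\qquad
a_3>a_1>a_2\ \text{ for }A^{-j}(0,1),\ j\geq1.
\]
Let $\gamma_0\subset F\times\{0\}$ and $\gamma_1\subset F\times\{1\}$ have the directions $A^{N+1}(1,0)$ and $A^{-1}(0,1)$.
For $0\leq j<N$, let $\D_j$ be the maximal disk system $A^j\Delta\times[0,1]$.

A double piece of $\D_j$ is the double of a parallelogram.
A closed curve on $F$ runs between the pair of opposite sides that it meets more often.
So $\gamma_0$ joins one pair of opposite sides and $\gamma_1$ joins the other, while $c$ joins all pairs of adjacent sides.
Let $\delta$ be a curve of $\partial\D_0$, and put $\gamma=(\tau_{\gamma_0}\tau_{\gamma_1}\tau_c)^a(\delta)$.
The bigon estimate above applies to this multitwist too.
It shows that $\gamma$ joins all pairs of cuffs in every piece and double piece of $\D_j$, once $a$ exceeds a constant times $1+i(\delta,\partial\D_j)$.

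Define $H^\ast$ by the curves $\tau_\gamma^l(\partial\D_0)$.
For large $l$, the $N^2$ distinct diagrams $\bigl(\partial\D_j,\tau_\gamma^l(\partial\D_{j'})\bigr)$ of this splitting all satisfy the double rectangle condition.
The intersection numbers among $\gamma_0$, $\gamma_1$, $c$ and the $\partial\D_j$ are at most exponential in $N$, so $a$ and $l$ can be chosen at most exponential in $N$.
Hence the splitting has a Heegaard diagram with $e^{O(N)}$ crossings.

\section{Proofs}

In this section, we prove Theorems~\ref{exact} and~\ref{polynomial} and Corollary~\ref{one_sided}.

Let $m$ be a meridian of $H$.
A {\it wave} of $m$ with respect to $\D$ is an arc of $m$ in a piece with both ends on the same cuff.
If $m$ meets $\partial\D$, then it has at least two waves, coming from outermost subdisks of a disk that it bounds.
If $m$ misses $\partial\D$, we regard $m$ itself as its only wave.
A wave separates its piece, and by minimal position each side contains a cuff disjoint from the wave.
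So a wave determines a cut.

The following is a quantitative form of the argument of Casson--Gordon; compare \cite[Lemma~7]{KT}.

\begin{lemma}\label{waves}
Suppose that $(\D,\D^\ast)$ satisfies {\rm (R)}, and let $m$ and $m^\ast$ be meridians of $H$ and $H^\ast$.
\begin{itemize}
\item[(1)] The number $i(m,m^\ast)$ is at least three, and at least the number of waves of $m$.
\item[(2)] Every cut of $\D$ is spanned by a subarc of $m^\ast$.
Under {\rm (DR)}, so is every double cut.
\item[(3)] No arc of $m^\ast$ in a piece of $\D$ has both ends on the same cuff.
\end{itemize}
\end{lemma}
\begin{proof}
Put $m$, $m^\ast$, $\partial\D$, $\partial\D^\ast$ in pairwise minimal position, without triple points.
Suppose that a rectangle or double rectangle spans the cut of a wave of $m^\ast$ with respect to $\D^\ast$.
The wave misses and separates its two sides on $\partial\D^\ast$, and so runs through it from one end to the other.
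This proves (2).
An arc as in (3) would determine a cut, and would be crossed by the subarc of $m^\ast$ spanning that cut.
This proves (3).

Likewise, a wave of $m$ and a wave of $m^\ast$ cross inside each rectangle that spans both their cuts.
This gives the second bound in (1).
For the first, note that if a rectangle spans a cut that omits no cuff, then dropping a suitable cuff gives a smaller cut that it does not span.
So if one of the two waves is closed, they cross at least twice.
Thus $i(m,m^\ast)\geq4$ unless both waves are closed.
In that case we have two distinct rectangles $R_1$ and $R_2$ spanning both cuts.
Shrinking the cut of $m$ to exclude $R_1$, and that of $m^\ast$ to exclude $R_2$, gives a third.
\end{proof}

In particular the splitting is strongly irreducible.
We will combine this with a standard fact: an incompressible annulus in a handlebody is either boundary-parallel or disjoint from an essential disk, which is obtained by boundary compression.

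\subsection{Pseudo-Anosov components}\label{proof_bundles}

Throughout this subsection and the next, $(\D,\D^\ast)$ satisfies (R).
A mapping class $f$ is {\it pure} if it has a representative supported on disjoint, connected, essential subsurfaces, on each of which it is pseudo-Anosov or a power of a Dehn twist of an annulus.
We write $S$ for the union of the pseudo-Anosov components, allowing $S=\Sigma$.

An {\it $I$-bundle on $S$} in $H$ is an embedded interval bundle $J\subset H$, possibly twisted or disconnected, whose horizontal boundary is $J\cap\Sigma=S$.
Exchanging the ends of the fibers defines a free, orientation-reversing involution of $S$.
The next lemma is the main step.
The idea of assembling an $I$-bundle from quadrilaterals in disks is used by Li \cite{Li} and Masur--Schleimer \cite{MS} for incompressible subsurfaces.
Here incompressibility is not known in advance, and the quadrilaterals are supplied by Lemma~\ref{waves}.

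\begin{lemma}\label{bundle}
Let $f\in G$ be pure with $S\neq\emptyset$, and suppose that no component of $\partial S$ is a meridian of $H$.
Then $S\neq\Sigma$, and there is an $I$-bundle on $S$ in $H$ whose involution commutes with $f|_S$ up to isotopy.
\end{lemma}
\begin{proof}
Let $k$ be large and put $\E=f^k(\D)$.
Implicit constants below do not depend on $k$.

A component $Y$ of $S$ cannot be isotoped off $\partial\D$, since otherwise its boundary curves would be meridians.
So $\partial\D$ has a subsurface projection to the curve graph of $Y$.
A pseudo-Anosov map acts on this graph with positive translation length \cite[Proposition~4.6]{MM}, and distance in the graph is at most logarithmic in the intersection number \cite{Hempel}.
Hence there is $\epsilon>0$ such that, for large $k$,
\begin{equation}\label{growth}
i(b,\partial\D)+i(b,\partial\E)\geq e^{\epsilon k}
\end{equation}
for every essential, non-peripheral, simple closed curve $b$ in $S$.

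Take $\partial\D$ in minimal position with the boundary of the support of $f$, and represent $\partial\E$ by the image under $f^k$ of a parallel copy of $\partial\D$.
Then $\partial\D\cup\partial\E$ meets $\partial S$ in $O(1)$ points, and has $O(k)$ crossings outside $S$.
Both properties persist as innermost bigons between $\partial\D$ and $\partial\E$ are removed, because each arc of $\partial S$ in such a bigon runs from one side to the other.
Let $\Gamma=\partial\D\cup\partial\E$ be the resulting graph, whose vertices are the crossings.
Choose the disks of $\D$ and $\E$ to meet transversely in arcs only.

These arcs divide the disks into subdisks.
Put $n=i(\partial\D,\partial\D^\ast)$.
Every outermost subdisk of $\E$ gives a wave with respect to $\D$.
Since $f^k(\partial\D^\ast)$ consists of meridians of $H^\ast$ and meets $\partial\E$ in $n$ points, Lemma~\ref{waves}~(1) shows that there are at most $n$ of them.
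The pair $(\E,f^k(\D^\ast))$ also satisfies (R).
Applying the same lemma to this pair and to the curves of $\partial\D$ and $\partial\D^\ast$, we see that $\D$ has at most $n$ outermost subdisks.
In a forest with at most $n$ leaves, at most $4n$ edges have an endpoint of valence other than two.
Therefore all but at most $8n$ intersection arcs border only quadrilateral subdisks, in both $\D$ and $\E$.

Discard the exceptional arcs.
Also discard every arc with an endpoint on an edge of $\Gamma$ that is not contained in the interior of $S$.
In total we discard $O(k)$ arcs.
The remaining arcs, together with the quadrilaterals between them, form an $I$-bundle over a graph.
Its regular neighborhood in $H$ is an $I$-bundle over a surface.
Let $X$ be the horizontal boundary and $\sigma$ the involution.
Then $X$ lies in the interior of $S$, and is a regular neighborhood of the subgraph of $\Gamma$ spanned by the remaining vertices.
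So only $O(k)$ vertices lie outside $X$, and $\partial X$ meets $\Gamma$ in $O(k)$ points.

\begin{claim}
For large $k$, each component $Y$ of $S$ contains a component $X_Y$ of $X$ whose complement in $Y$ consists of disks and collars of the components of $\partial Y$.
\end{claim}
\begin{proof}
By \eqref{growth}, every curve of $\partial X$ in $Y$ cuts off a disk or a collar.
These disks and collars are nested or disjoint.
Removing the maximal ones leaves a connected surface $Z$, and we must show that $Z\subset X$.

Otherwise $Z$ contains only $O(k)$ vertices of $\Gamma$.
Let $Y'$ be the union of $Z$ and the removed disks, which is isotopic to $Y$.
The disks contain $O(k)$ arcs of $\partial\D$ and $\partial\E$ in total, and any two of these cross at most once.
So $Y'$ contains $O(k^2)$ vertices, and $\partial Y'$ meets $\Gamma$ in $O(k)$ points.
Some component $\alpha$ of $\partial\D\cap Y'$ is an essential arc or a non-peripheral curve.
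As $Y'$ is not a pair of pants, some boundary curve of a regular neighborhood of $\alpha\cup\partial Y'$ is essential and non-peripheral.
It meets $\Gamma$ in $O(k^2)$ points, contradicting \eqref{growth}.
\end{proof}

The involution $\sigma$ permutes the surfaces $X_Y$.
Indeed, any other component of $X$ lies in a disk or an annulus, so it is planar and has at most two boundary curves that are essential in $\Sigma$.
If it were $\sigma(X_Y)$, then $Y$ would be planar, with at least four boundary curves.
By the hypothesis and Dehn's lemma, the corresponding curves of $\partial X_Y$ are not null-homotopic in $H$.
Their images under $\sigma$ are homotopic to them in $H$, and so are essential in $\Sigma$, a contradiction.

Restrict the bundle to the union of the $X_Y$.
For the same reason, the two boundary curves of a vertical boundary annulus are both trivial or both essential in $\Sigma$.
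In the trivial case, the annulus and the two complementary disks form a sphere.
This sphere bounds a ball in $H$ that meets $\Sigma$ only in those disks, and so lies outside the bundle.
Adding these balls as copies of $D^2\times I$, we obtain after an isotopy an $I$-bundle $J$ on $S$.
If $S=\Sigma$, then $H=J$ is an $I$-bundle over a closed surface, which is impossible.

It remains to show that the involution $\sigma$ of $J$ commutes with $f$.
The vertical boundary of $J$ is incompressible, so each component of $J$, and hence of $S$, is $\pi_1$-injective in $H$.
Let $\widetilde S$ be the preimage of $S$ in the universal cover $\widetilde H$.
Its components are contractible.
The involution $\widetilde\sigma$ of the preimage of $J$ pairs each component with a different one that has the same stabilizer in $\pi_1(H)$.

No third component has that stabilizer.
To see this, recall that $\partial\widetilde H$ together with the ends of $\widetilde H$ is a $2$-sphere.
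The stabilizer is a non-abelian free group, so it has three elements with distinct attracting ends.
Each component that it stabilizes contains a tripod converging to these three ends.
Three such components would therefore embed the graph $K_{3,3}$ in the sphere.

Extend $f$ over $H$ and take a lift $\widetilde f$.
By the uniqueness just shown, the equivariant maps $\widetilde f\widetilde\sigma\widetilde f^{-1}$ and $\widetilde\sigma$ permute the components of $\widetilde S$ in the same way.
They are therefore equivariantly homotopic.
So $f\sigma f^{-1}$ and $\sigma$ are homotopic on $S$, and hence isotopic.
\end{proof}

\begin{lemma}\label{no_meridian}
If $f\in G$ is pure, then no component of $\partial S$ is a meridian of $H$ or of $H^\ast$.
\end{lemma}
\begin{proof}
By symmetry, suppose that a component $b$ is a meridian of $H$.
By strong irreducibility, none is a meridian of $H^\ast$.
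So Lemma~\ref{bundle} gives an $I$-bundle $J^\ast$ on $S$ in $H^\ast$.
Its vertical boundary annulus at $b$ is incompressible and meets every essential disk of $H^\ast$.
Hence it is parallel to an annulus $B\subset\Sigma$, through a region that lies outside $J^\ast$.

In the base of $J^\ast$, take an essential arc with both ends on the corresponding boundary circle.
The fibers over it, extended across that region, form a disk in $H^\ast$ whose boundary crosses the core of $B$ exactly twice.
The two arcs of this boundary in $S$ are essential, so there is no bigon with the core, and the disk is essential.
Since the core is isotopic to $b$, this contradicts Lemma~\ref{waves}~(1).
\end{proof}

\subsection{Finiteness of Goeritz groups}\label{proof_exact}

A {\it multitwist} is a product of powers of Dehn twists along disjoint curves.
We write it with essential, pairwise non-isotopic curves and non-zero exponents.

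\begin{lemma}\label{multitwist}
If $G$ contains a non-trivial multitwist, then none of its curves is a meridian, and there is an alternating cycle of annuli.
\end{lemma}
\begin{proof}
McCullough \cite[Theorem~1]{McCullough} showed that if a multitwist on the boundary extends over a compact, orientable $3$-manifold, then each of its curves bounds a disk or cobounds an incompressible annulus with another of its curves.
Suppose that one of our curves is a meridian of $H$.
It is not a meridian of $H^\ast$, so it lies on such an annulus in $H^\ast$.
The annulus is not boundary-parallel, so it misses an essential disk of $H^\ast$, contradicting strong irreducibility.
The same applies with $H$ and $H^\ast$ exchanged.

Call two of the curves {\it $H$-equivalent} if they are equal or cobound an annulus in $H$.
All such annuli are incompressible, so cutting and pasting along circles of intersection shows that this is an equivalence relation.
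Define $H^\ast$-equivalence likewise.
Form a bipartite graph whose vertices are the classes of the two relations, and in which each curve is an edge joining its two classes.
Every vertex has valence at least two, so there is a cycle, possibly of length two.
Thickening its curves, and the annuli between consecutive ones, gives an alternating cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Property (R) holds by Lemma~\ref{implications}.
A pseudo-Anosov element of $G$ would be pure with $S=\Sigma$, which Lemma~\ref{bundle} excludes.

Suppose that $Y_1,\ldots,Y_{2r}$ is an alternating cycle with monodromy $\varphi$.
If $Y_1$ is an annulus, let $u_1$ be its Dehn twist.
Otherwise, adjust a product structure so that $\varphi$ is periodic on $\partial Y_1$, and let $u_1$ be a positive power of $\varphi$ that fixes $\partial Y_1$ pointwise.
In both cases $u_1$ commutes with $\varphi$ up to isotopy relative to the boundary.
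Transport $u_1$ around the cycle to homeomorphisms $u_j$ of $Y_j$, extended by the identity.
Up to isotopy, $u_ju_{j+1}$ extends over the relevant handlebody, as $u_j\times\mathrm{id}$ on the product and as the identity elsewhere.
Pairing the factors in the two possible ways shows that $u_1u_2\cdots u_{2r}\in G$.
This element has infinite order, because the $Y_j$ are essential and pairwise non-isotopic.

Conversely, suppose that $G$ is infinite.
The mapping classes that act trivially on $H_1(\Sigma;{\mathbb Z}/3)$ form a torsion-free subgroup of finite index, all of whose elements are pure \cite{Ivanov}.
So $G$ contains a non-trivial pure element $f$.
By Lemma~\ref{multitwist} we may assume that $S\neq\emptyset$.
Lemmas~\ref{bundle} and~\ref{no_meridian} give $I$-bundles on $S\neq\Sigma$ in $H$ and in $H^\ast$, whose involutions $\sigma$ and $\sigma^\ast$ commute with $f|_S$ up to isotopy.

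The two involutions define an action of the infinite dihedral group $\Lambda$ on $S$.
Fix a component $Y$.
Its stabilizer has finite index in $\Lambda$, so it is generated either by a power $(\sigma^\ast\sigma)^r$ with $r\geq1$, or by two involutions.
In the former case the orbit of $Y$ has $2r$ members, joined cyclically by products, and the monodromy is $(\sigma^\ast\sigma)^r|_Y$.
If this is pseudo-Anosov, we have an alternating cycle.
In all remaining cases we will find a non-trivial multitwist in $G$, which suffices by Lemma~\ref{multitwist}.

Collapse the boundary circles of $Y$ to marked points, and represent $f|_Y$ by a pseudo-Anosov homeomorphism, with its singular flat metric.
We use the standard description of its centralizer \cite{FLP,McCarthy}.
Each commuting mapping class has a unique commuting representative.
This preserves the two foliations, and it is an isometry unless its square is pseudo-Anosov.
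In the remaining cases the stabilizer of $Y$ is thus generated by isometries, so it acts through a finite group $K$.
An orientation-reversing element of $K$ has no fixed point, since its fixed set would consist of closed leaves or saddle connections of the foliations.
So $Q=Y/K$ is a closed surface, possibly non-orientable.
Mark on $Q$ the branch points and the images of the marked points of $Y$.

The map $f$ descends to a mapping class of infinite order of the marked surface $Q$.
Hence $Q$ is neither a sphere with at most three marked points nor a projective plane with at most two, as these have finite mapping class groups \cite{Korkmaz}.
Therefore $Q$ contains a two-sided curve $\delta$ that bounds neither a disk with at most one marked point nor an unmarked M\"obius band.
Indeed, we can take a curve around two marked points on the sphere or projective plane, and a two-sided non-separating curve otherwise.
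A power of the twist along $\delta$ lifts to a product $u$ of twists along the components of its preimage, and $u$ commutes with $K$.

We check that $u$ is non-trivial.
No component of the preimage bounds a disk with at most one marked point, since an innermost one would cover such a disk in $Q$.
Suppose that two adjacent components cobound an unmarked annulus.
Its image is an unmarked annulus, an unmarked M\"obius band, or a disk with two branch points.
The first would be all of $Q\setminus\delta$, although $Q$ has a marked point.
The second is excluded by the choice of $\delta$.
In the third case an orientation-preserving element of $K$ exchanges the two curves, so their twists have the same sign.
Thus no cancellation occurs.

Transporting $u$ by $\Lambda$ gives a non-trivial multitwist along non-peripheral curves of $S$ that commutes with $\sigma$ and $\sigma^\ast$.
Since $\sigma$ reverses orientation, it arranges the curves in pairs with opposite exponents.
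Realize them as geodesics of a $\sigma$-invariant hyperbolic metric.
Each pair then bounds a vertical annulus in $H$, and twisting along these annuli extends the multitwist over $H$.
It extends over $H^\ast$ in the same way, and so belongs to $G$.
\end{proof}

\subsection{The number of disk systems}\label{proof_polynomial}

We compare two disk systems through their dual trees.
The subtree $U$ below is a slice of Guirardel's core \cite{Guirardel}.
The use of lines to detect cuts goes back to Whitehead; see Cashen--Macura \cite{CM}.
We also need a theorem of Ladra--Silva--Ventura \cite{LSV}: for each $g$ there are constants $K$ and $d$ such that, if a basis $x_1,\ldots,x_g$ of a free group has total length $L$ in a basis $y_1,\ldots,y_g$, then some simultaneous conjugate of $y_1,\ldots,y_g$ has total length at most $KL^d$ in $x_1,\ldots,x_g$.
In this subsection, constants depend only on $g$.

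\begin{lemma}\label{comparison}
There is a constant $C_1$ with the following property.
If $(\E,\E^\ast)$ forms a Heegaard diagram with $n$ crossings and $(\D,\D^\ast)$ satisfies {\rm (DR)}, then
\[
i(m^\ast,\partial\D)\leq n^{C_1}\,i(m^\ast,\partial\E)
\]
for every meridian $m^\ast$ of $H^\ast$.
\end{lemma}
\begin{proof}
Lemmas~\ref{implications} and~\ref{waves} give $n\geq3$, so constant factors can be absorbed into powers of $n$.
Let $T$ and $T'$ be the trees dual to the lifts of $\E$ and $\D$ in $\widetilde H$.
The free group $\pi=\pi_1(H)$ acts freely on both, and both have the same space of ends as $\widetilde H$.
The edges at a vertex $v$ of $T'$ partition the ends into open and closed sets, the {\it directions} at $v$.
These correspond to the cuffs of a piece of $\D$.

Fix a curve of $\partial\E^\ast$, and call its lifts {\it lines}.
By Lemma~\ref{waves}, after an isotopy of the curve, each line follows a bi-infinite geodesic of $T'$.
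Every lifted cut or double cut is spanned by a line, whose two ends then lie in the corresponding directions.
On the other hand, a given edge of $T$ separates the ends of at most $n$ lines.

We first assign to each vertex $v$ of $T'$ a vertex $p(v)$ of $T$.
Say that one side of an edge of $T$ {\it dominates} $v$ if its ends meet every direction at $v$, while those of the other side do not.
Any two dominating half-trees intersect, since otherwise one would lie in the complement of the other.
For every edge outside a sufficiently large ball in $T$, the ends of its far side form a proper subset of one direction, so its near side dominates $v$.
Helly's theorem for subtrees of this ball gives a vertex $p(v)$ in all the dominating half-trees.
We choose $p$ to be $\pi$-equivariant.

\begin{claim}
Each edge $e$ of $T$ separates $p(v)$ from $p(v')$ for only $O(n)$ edges $vv'$ of $T'$.
\end{claim}
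\begin{proof}
Color the two sides of $e$, and their ends, black and white.
A non-empty set of ends is then black, white or {\it mixed}.
Let $U$ be the union of the edges of $T'$ both of whose sides are mixed.
It is a finite tree, possibly empty.
At a vertex of $U$, the mixed directions are exactly those along $U$.

At a leaf of $U$, the unmixed directions show both colors, so they define a cut.
A line spanning it has its ends separated by $e$, and meets $U$ only at that leaf.
Hence $U$ has at most $n$ leaves, and at most $n$ vertices of valence greater than two.
Call an edge of $U$ {\it special} if both its endpoints have valence two in $U$, and the unmixed directions at these endpoints together show both colors.
These directions define a double cut.
A line spanning it has its ends separated by $e$, and meets $U$ in a non-empty subset of the edge.
So there are at most $2n$ special edges.
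Mark the endpoints of the special edges, and the vertices of $U$ of valence other than two.
There are at most $6n$ marked vertices.

Call a vertex {\it two-colored} if it has both a black and a white direction.
Every mixed direction at such a vertex runs along an edge of $U$.
So if $U\neq\emptyset$, a two-colored vertex lies in $U$, and is marked or adjacent to a marked vertex.
If $U=\emptyset$, then for any two such vertices the directions pointing toward each other are unmixed and of opposite colors.
They are thus disjoint, which forces the vertices to be adjacent.
So in this case there are at most two two-colored vertices.

Now suppose that $p(v)$ is on the black side of $e$ and $p(v')$ is on the white side.
If all directions at $v$, or all at $v'$, are mixed, then that vertex is marked.
Otherwise the definition of $p$ gives a black direction at $v$ and a white direction at $v'$.
If $vv'$ lies in $U$, then one of its endpoints is marked.
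If not, then one side of $vv'$ is unmixed, and it follows that $v$ or $v'$ is two-colored.
Since the valence of $T'$ is at most $2g$, the claim follows.
\end{proof}

The tree $T$ has $g$ orbits of edges.
Counting the $\pi$-orbits of pairs $(e,vv')$ as in the claim, we find that $p$ sends adjacent vertices to vertices at distance $O(n)$.
The graph $T'/\pi$ has at most $3g-3$ edges.
So $\pi$ has a basis $x_1,\ldots,x_g$ whose elements move a vertex $v_0$ of $T'$ by $O(1)$, and hence move $p(v_0)$ by $O(n)$.
Based at $p(v_0)$, the tree $T$ is the Cayley graph of a basis $y_1,\ldots,y_g$, in which the $x_j$ therefore have length $O(n)$.
By the theorem of Ladra--Silva--Ventura, the translation length of any element on $T'$ is at most $n^{C_1}$ times its translation length on $T$.
For the class of $m^\ast$, the former equals $i(m^\ast,\partial\D)$ by Lemma~\ref{waves}~(3), and the latter is at most $i(m^\ast,\partial\E)$.
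\end{proof}

\begin{proof}[Proof of Corollary~\ref{one_sided}]
We may assume that $(\D,\D^\ast)$ satisfies (DR), and then so do all its images under $G$.
Fix finitely many meridians of $H^\ast$ that fill $\Sigma$.
Lemma~\ref{comparison} bounds their intersection numbers with the images of $\partial\D$, so the $G$-orbit of $\partial\D$ is finite.
If $G$ were infinite, some non-trivial pure element of $G$ would fix $\partial\D$.
Its pseudo-Anosov components, or its twisting curves if it is a multitwist, could then be isotoped off $\partial\D$.
Every essential curve disjoint from $\partial\D$ is a meridian, so this contradicts Lemma~\ref{no_meridian} or Lemma~\ref{multitwist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{polynomial}]
Let $(\E,\E^\ast)$ form the given Heegaard diagram, and let $(\D,\D^\ast)$ satisfy the double rectangle condition.
Applying Lemma~\ref{comparison} in $H$ and then in $H^\ast$ gives
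\[
i(\partial\D,\partial\D^\ast)\leq n^{C_1}\,i(\partial\E,\partial\D^\ast)\leq n^{2C_1}\,i(\partial\E,\partial\E^\ast)\leq n^{2C_1+1}.
\]
Write $N$ for the last number.
Up to orientation-preserving homeomorphism, the diagram is determined by three kinds of data.
The first is the pattern formed by the pieces of $\D$ and the parallelism classes of arcs of $\partial\D^\ast$ in them, for which there are $O(1)$ choices.
The second is the number of arcs in each of the at most $6g-6$ classes.
The third is the matching of endpoints along each of the at most $3g-3$ curves of $\partial\D$.
So there are $O(N^{9g-9})$ homeomorphism types.

A homeomorphism between two of our diagrams extends over both handlebodies, so each type accounts for at most $|G|$ pairs.
By Corollary~\ref{one_sided} the group $G$ is finite.
It therefore acts faithfully on $H_1(\Sigma;{\mathbb Z}/3)$, and its order is bounded in terms of $g$.
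Thus the number of pairs is at most $n^C$ for a suitable $C$.
\end{proof}

\end{document}
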